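\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^{d}}}
\newcommand{\Rdz}{{\R^{d}\setminus\{0\}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lC}{{\underline{c}}}
\newcommand{\uC}{{\overline{C}}}
\newcommand{\la}{{\underline{\alpha}}}
\newcommand{\ua}{{\overline{\alpha}}}
\newcommand{\WLSC}{\mathrm{WLSC}}
\newcommand{\WUSC}{\mathrm{WUSC}}

\title{Density and truncated moments\\ of unimodal convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short proof of the Bogdan--Grzywny--Ryznar estimates of
isotropic unimodal convolution semigroups with weak scaling, and of their
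converse. The lower bound comes from a three-term inequality for the
function $1\wedge s^2$, integrated against the distribution of the process
at a single time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The transition density of a L\'evy process is seldom explicit, whereas its
Fourier transform is given by the L\'evy-Khintchine formula. It is therefore
useful to be able to read the size of the density off the transform. We
consider this problem for an isotropic unimodal L\'evy process $X$ in $\Rd$,
$d\ge1$, not identically zero. Thus, the distribution $p_t(dx)$ of $X_t$ has
a radial nonincreasing density $p_t(x)$ on $\Rdz$, and
\begin{equation}\label{LK}
\int_\Rd e^{i\langle\xi,y\rangle}p_t(dy)=e^{-t\psi(|\xi|)},\qquad
\psi(u)=\sigma u^2+\int_\Rd(1-\cos uy_1)\,\nu(dy),
\end{equation}
where $\sigma\ge0$ and $\nu$ is the L\'evy measure. Let
$\psi^*(u)=\sup_{0\le s\le u}\psi(s)$ and let $\psi^-$ be the generalized
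inverse of $\psi^*$. Bogdan, Grzywny and Ryznar \cite[Theorem~21]{BGR} proved
that weak lower and upper scalings of $\psi$, with exponents in $(0,2)$, imply
\begin{equation}\label{common}
p_t(x)\approx[\psi^-(1/t)]^d\wedge\frac{t\psi^*(1/|x|)}{|x|^d}.
\end{equation}
Here $\approx$ indicates that the ratio of the two sides stays between
positive constants. The estimate is local or global in time and space,
according as the scalings are local or global. They also showed that the
scalings are necessary \cite[Theorem~26]{BGR}. We prove both results in full,
as Theorem~\ref{main} and Theorem~\ref{converse} below.

The difficult part of \eqref{common} is the lower bound. We obtain it from
the inequality
\begin{equation}\label{three}
1\wedge s^2\le\lambda^{-2}\big(1\wedge(\lambda s)^2\big)
+\big(1\wedge(s/\lambda)^2\big)+\mathbf 1_{(1/\lambda,\lambda)}(s),
\qquad s\ge0,\ \lambda>1.
\end{equation}
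We put $s=u|y|$ and integrate against $p_t(dy)$. For small $t\psi^*(u)$ the
left-hand side becomes comparable to $t\psi(u)$. The upper scaling makes the
first term on the right negligible, and the lower scaling does the same for
the second. What remains is the mass of an annulus, which monotonicity turns
into a bound for the density.

The proof in \cite{BGR} estimates the Laplace transform of the tail function
of $p_t$, inverts this estimate by two Tauberian lemmas, and then subtracts
two tails. The converse is derived there from the theory of complete and
special Bernstein functions, which is also used in \cite{CGT}. Later work of
Grzywny, Ryznar and Trojan \cite{GRT} and of Grzywny and Szczypkowski
\cite{GS1,GS2} offers a route through the L\'evy measure, see in particular
\cite[Theorem~1.1]{GS2}. On that route one bounds $p_t(x)$ from below in terms
of $t\nu(x)$, by decomposing the process, and one separately compares $\nu$
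with $\psi$. This method reaches well beyond the present setting. For
\eqref{common}, however, the comparison with $\psi$ can be made for $p_t$
itself, so that no passage from $\nu$ to $p_t$ is needed. Our proof of
Theorem~\ref{main} uses neither Laplace transforms nor a decomposition of the
process, and no estimate of $\nu$ enters it. The two theorems are also
treated in the recent account \cite[Theorems~3.9 and~3.10]{U}. We have seen
only its summary of heat kernel results, so the above comparison does not
cover the proofs given there.

Several ingredients are borrowed. The truncated moment $H_\mu$ defined below
is Pruitt's function \cite{Pruitt} when $\mu=\nu$. For L\'evy measures,
Lemma~\ref{comp} and the idea of its proof are in \cite[Lemma~1]{BGR}; we
reprove it, and the point is to apply it to $p_t$. The use of Fourier
inversion on the diagonal, and of monotonicity to join the two regimes in
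\eqref{common}, also follows \cite{BGR}. Discarding the two ends of an
integral by means of scaling is a familiar device in the Tauberian theory of
$O$-regular variation \cite{dHS,BGT}, and \eqref{three} is a pointwise form
of it. Finally, in Theorem~\ref{converse} we obtain the lower scaling by the
differential inequality of \cite[Lemmas~2.2 and~2.3]{GS1}, and the upper
scaling by its mirror image.

The paper is arranged as follows. Section~\ref{sec:uni} contains two lemmas on
arbitrary unimodal measures and the off-diagonal upper bound. In
Section~\ref{sec:scal} we recall the scaling conditions and bound the supremum
of $p_t$. In Section~\ref{sec:est} we prove the two theorems.

\section{Unimodal measures}\label{sec:uni}

Let $B_r$ be the open ball of radius $r$ centered at the origin, and let
$b_d$ be the volume of $B_1$. A Borel measure $\mu$ on $\Rd$ is called
(isotropic) \emph{unimodal} if on $\Rdz$ it has a finite, radial and
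nonincreasing density, which we write as $\mu(y)=\mu(|y|)$. An atom at the
origin is allowed. By assumption, each $p_t$ is unimodal, and we set
$p_t(0)=\lim_{x\to0}p_t(x)$. The L\'evy measure $\nu$ is then unimodal, too
\cite{Watanabe}. We note from \eqref{LK} that $\psi$ is continuous,
$\psi(0)=0$ and $\psi(u)>0$ for $u>0$.

In this section $\mu$ is unimodal and $\int(1\wedge|y|^2)\mu(dy)<\infty$. For
$u\ge0$ we define
\[
\Phi_\mu(u)=\int_\Rd(1-\cos uy_1)\,\mu(dy),\qquad
H_\mu(u)=\int_\Rd\big(1\wedge u^2|y|^2\big)\,\mu(dy).
\]
Directly from the definition,
\begin{equation}\label{doubling}
H_\mu(\lambda u)\le\lambda^2H_\mu(u),\qquad\lambda\ge1.
\end{equation}

\begin{lemma}\label{comp}
If $0\le s\le u$, then $\frac12\Phi_\mu(s)\le H_\mu(u)\le3d\,\Phi_\mu(u)$.
\end{lemma}
\begin{proof}
The first inequality holds because $1-\cos sy_1\le2(1\wedge u^2|y|^2)$. For
the second one we observe that
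\[
\int_0^a(1\wedge z^2)\,dz\le3\int_0^a(1-\cos z)\,dz,\qquad a>0.
\]
Indeed, for $a\le2$ we use $1-\cos z\ge z^2/2-z^4/24\ge z^2/3$ on $[0,2]$, and
for $a>2$ the right-hand side is at least $3(a-1)\ge a$. If $f\ge0$ is even
and nonincreasing on $(0,\infty)$, then the sets $\{f>\tau\}$ are symmetric
intervals, up to null sets. Integrating over $\tau>0$ we get
$\int_\R(1\wedge z^2)f(z)dz\le3\int_\R(1-\cos z)f(z)dz$. Let $u>0$. We apply
this to the density of $\mu$ on each line parallel to the $j$-th axis, with
$z=uy_j$. By Tonelli's theorem and isotropy,
\[
\int_\Rd(1\wedge u^2y_j^2)\,\mu(dy)\le3\Phi_\mu(u),\qquad j=1,\dots,d.
\]
We sum over $j$ and use $1\wedge u^2|y|^2\le\sum_j(1\wedge u^2y_j^2)$.
\end{proof}

The next lemma bounds the density on both sides by $H_\mu$.

\begin{lemma}\label{dens}
Let $u>0$, $\lambda>1$ and $w=\lambda u$. Then
\begin{equation}\label{up}
\tfrac13b_d\,w^{-d}\mu(1/w)\le H_\mu(w)
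\end{equation}
and
\begin{equation}\label{low}
b_d\lambda^{2d}\,w^{-d}\mu(1/w)\ge
H_\mu(u)-\lambda^{-2}H_\mu(\lambda u)-H_\mu(u/\lambda).
\end{equation}
\end{lemma}
\begin{proof}
By monotonicity,
$H_\mu(w)\ge\mu(1/w)\int_{B_{1/w}}w^2|y|^2dy=\frac d{d+2}b_dw^{-d}\mu(1/w)$,
which gives \eqref{up}. We next verify \eqref{three}. Its first term on the
right equals $s^2$ if $s\le1/\lambda$, the second equals $1$ if $s\ge\lambda$,
and the third equals $1$ otherwise. We now put $s=u|y|$ in \eqref{three} and
integrate. We see that the right-hand side of \eqref{low} is at most the
$\mu$-measure of $\{1/w<|y|<\lambda^2/w\}$. This set has volume less than
$b_d\lambda^{2d}w^{-d}$, and the density on it is at most $\mu(1/w)$.
\end{proof}

We specialize to $\mu=p_t$ and write $H_t=H_{p_t}$. By \eqref{LK},
$\Phi_{p_t}=1-e^{-t\psi}$. Since $1-e^{-a}\le a$ for $a\ge0$, and
$1-e^{-a}\ge a/2$ for $0\le a\le1$, Lemma~\ref{comp} yields
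\begin{align}
H_t(u)&\le3d\,t\psi(u)&&\text{for all }u\ge0,\label{Hup}\\
H_t(u)&\ge\tfrac14\,t\psi^*(u)&&\text{if }t\psi^*(u)\le1.\label{Hlow}
\end{align}
From \eqref{up} with $w=1/|x|$ and \eqref{Hup} we obtain the following bound.

\begin{corollary}\label{offdiag}
$p_t(x)\le9d\,b_d^{-1}\,t\psi(1/|x|)/|x|^d$ for all $t>0$ and $x\in\Rdz$.
\end{corollary}

\section{Weak scaling}\label{sec:scal}

Let $0<\la,\ua<2$, $\theta\ge0$ and $0<\lC\le1\le\uC<\infty$. As in
\cite{BGR}, we write $\psi\in\WLSC(\la,\theta,\lC)$, respectively
$\psi\in\WUSC(\ua,\theta,\uC)$, if
\[
\psi(\lambda u)\ge\lC\lambda^{\la}\psi(u),\quad\text{respectively}\quad
\psi(\lambda u)\le\uC\lambda^{\ua}\psi(u),\qquad\text{for }\lambda\ge1,\ u>\theta.
\]
These are the weak lower and upper scaling conditions. They are called
\emph{global} if $\theta=0$. We let
$\psi^-(a)=\inf\{s\ge0:\psi^*(s)\ge a\}$. Under the lower scaling $\psi$ is
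unbounded, so for every $t>0$ the number $v=\psi^-(1/t)$ is positive and
finite. It is the first point at which the continuous function $\psi$ reaches
$1/t$. Therefore
\begin{equation}\label{v}
t\psi(v)=t\psi^*(v)=1,\qquad\text{and}\qquad t\psi^*(s)<1\iff s<v.
\end{equation}

\begin{lemma}\label{ondiag}
If $\psi\in\WLSC(\la,\theta,\lC)$, $t>0$ and $t\psi^*(\theta)<1$, then
\[
p_t(x)\le(2\pi)^{-d}b_d\big(1+\Gamma(1+d/\la)\,\lC^{-d/\la}\big)\,
[\psi^-(1/t)]^d,\qquad x\in\Rd.
\]
\end{lemma}
\begin{proof}
By \eqref{v}, $v=\psi^-(1/t)>\theta$ and
$t\psi(v|z|)\ge\lC|z|^\la$ for $|z|\ge1$. Hence $e^{-t\psi(|\xi|)}$ is
integrable. By Fourier inversion and the substitution $\xi=vz$,
\[
(2\pi)^dp_t(x)\le v^d\int_\Rd e^{-t\psi(v|z|)}dz
\le v^d\Big(b_d+\int_\Rd e^{-\lC|z|^\la}dz\Big).
\]
This holds for almost all $x$, and so for all $x$ by monotonicity. The last
integral equals $b_d\Gamma(1+d/\la)\lC^{-d/\la}$.
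\end{proof}

\section{Estimates and their converse}\label{sec:est}

Here is the main theorem. We let $r_0/\theta=\infty$ if $\theta=0$, and for
$x=0$ we interpret both $1/|x|$ and $t\psi^*(1/|x|)/|x|^d$ as $\infty$.

\begin{theorem}\label{main}
Let $\psi\in\WLSC(\la,\theta,\lC)$. There is $C^*=C^*(d,\la,\lC)$ such that
for $t>0$ and $x\in\Rd$,
\[
p_t(x)\le C^*\min\Big\{[\psi^-(1/t)]^d,\ \frac{t\psi^*(1/|x|)}{|x|^d}\Big\}
\qquad\text{if }\ t\psi^*(\theta)<1.
\]
If in addition $\psi\in\WUSC(\ua,\theta,\uC)$, then there are $c^*,r_0>0$,
depending only on $d,\la,\lC,\ua,\uC$, such that
\[
p_t(x)\ge c^*\min\Big\{[\psi^-(1/t)]^d,\ \frac{t\psi^*(1/|x|)}{|x|^d}\Big\}
\qquad\text{if }\ t\psi^*(\theta/r_0)<1\ \text{ and }\ |x|<r_0/\theta.
\]
\end{theorem}
\begin{proof}
The upper bound is the conjunction of Corollary~\ref{offdiag} and
Lemma~\ref{ondiag}. For the lower bound we set
\begin{equation}\label{lambda}
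\lambda=\max\big\{(48d\,\uC)^{1/(2-\ua)},\ (48d/\lC)^{1/\la}\big\},\qquad
r_0=\lambda^{-2}.
\end{equation}
Let $t$ and $x$ be as in the statement, and let
\[
w=\min\{\psi^-(1/t),\,1/|x|\},\qquad u=w/\lambda.
\]
The function $s\mapsto t\psi^*(s)s^d$ is nondecreasing, so by \eqref{v} the
minimum in the statement equals $t\psi^*(w)w^d$. By \eqref{v} we also have
$t\psi^*(u)\le t\psi^*(w)\le1$ and $w>\theta/r_0$, that is,
$u/\lambda>\theta$. We use, in turn, \eqref{Hup}, the two scalings,
\eqref{lambda} and \eqref{Hlow}:
\[
\lambda^{-2}H_t(\lambda u)+H_t(u/\lambda)
\le3d\big(\uC\lambda^{\ua-2}+\lC^{-1}\lambda^{-\la}\big)\,t\psi(u)
\le\frac{t\psi(u)}8\le\frac{H_t(u)}2.
\]
Therefore \eqref{low}, \eqref{doubling} and \eqref{Hlow} give
\[
b_d\lambda^{2d}w^{-d}p_t(1/w)\ge\frac{H_t(u)}2\ge\frac{H_t(w)}{2\lambda^2}
\ge\frac{t\psi^*(w)}{8\lambda^2}.
\]
Since $|x|\le1/w$, we conclude that
$p_t(x)\ge p_t(1/w)\ge c^*\,t\psi^*(w)w^d$, where
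$c^*=(8b_d\lambda^{2d+2})^{-1}$.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~21]{BGR}, where $\sigma=0$ and the
upper bound is stated for the smaller range $t\psi^*(\theta)<1/\pi^2$. The
time $t$ stays fixed throughout the proof, and the semigroup property is not
used.
\end{remark}

We now show that the lower bound forces both scalings. We shall use the
standard fact \cite[Corollary~8.9]{Sato} that
\begin{equation}\label{vague}
\lim_{t\to0^+}\frac1t\int_\Rd f(y)\,p_t(dy)=\int_\Rd f(y)\,\nu(dy)
\end{equation}
for every continuous $f$ with compact support in $\Rdz$.

\begin{theorem}\label{converse}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\psi$ satisfies $\WLSC$ and $\WUSC$ with exponents in $(0,2)$.
\item[(ii)] For some $c,R>0$ we have $p_t(x)\ge c\,t\psi^*(1/|x|)/|x|^d$
whenever $0<|x|<R$ and $0<t\psi^*(1/|x|)<1$.
\item[(iii)] For some $c,R>0$ we have $\nu(x)\ge c\,\psi^*(1/|x|)/|x|^d$
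whenever $0<|x|<R$.
\end{itemize}
The equivalence persists if the scalings in {\rm(i)} are required to be
global and $R=\infty$ in {\rm(ii)} and {\rm(iii)}.
\end{theorem}
\begin{proof}
Assume (i). We may take the same $\theta$ in both scalings. Let
$R=r_0/\theta$, and let $t$, $x$ be as in (ii). Then
$t\psi^*(\theta/r_0)\le t\psi^*(1/|x|)<1$, so Theorem~\ref{main} applies. By
\eqref{v} its minimum is attained by the second term. This gives (ii) with
$c=c^*$.

Assume (ii). By \eqref{vague} with $f\ge0$ supported in $B_R\setminus\{0\}$,
the inequality in (iii) holds almost everywhere on $B_R$, with the same $c$.
It then holds everywhere on $B_R\setminus\{0\}$, because $\nu$ is
nonincreasing and the right-hand side is continuous.

Assume (iii). For $u>0$ we let $G(u)=\sigma u^2+H_\nu(u)=K(u)+L(u)$, where
\[
K(u)=\sigma u^2+u^2\int_{B_{1/u}}|y|^2\nu(dy),\qquad L(u)=\nu(B_{1/u}^c).
\]
By Lemma~\ref{comp}, $\psi/2\le G\le3d\,\psi$. Since $\nu$ does not charge
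spheres, dominated convergence shows that $G$ is continuously differentiable
and $uG'(u)=2K(u)$. Let $u>2/R$. By (iii) and \eqref{doubling},
\[
\nu(2/u)\ge c\,(u/2)^d\psi(u/2)\ge\frac{c\,(u/2)^d}{12d}\,G(u).
\]
The density of $\nu$ is at least $\nu(2/u)$ on $B_{2/u}\setminus\{0\}$.
Integrating over $B_{1/u}$ and over $B_{2/u}\setminus B_{1/u}$, we see that
both $K(u)$ and $L(u)$ are at least
$\frac13b_du^{-d}\nu(2/u)\ge\varepsilon G(u)$, where
$\varepsilon=c\,b_d/(36d\,2^d)$. Hence
\[
2\varepsilon\le\frac{uG'(u)}{G(u)}=2-\frac{2L(u)}{G(u)}\le2-2\varepsilon,
\qquad u>2/R.
\]
By integration,
$\lambda^{2\varepsilon}\le G(\lambda u)/G(u)\le\lambda^{2-2\varepsilon}$ for
$\lambda\ge1$ and $u>2/R$. Thus
\[
\psi\in\WLSC\big(2\varepsilon,\,2/R,\,1/(6d)\big)\cap
\WUSC\big(2-2\varepsilon,\,2/R,\,6d\big),
\]
which is (i). In each of the three implications $\theta=0$ corresponds to
$R=\infty$, so the global statement is proved as well.
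\end{proof}

We end with the form of \eqref{common} that involves the L\'evy density.

\begin{corollary}
If $\psi\in\WLSC(\la,0,\lC)\cap\WUSC(\ua,0,\uC)$, then
\[
\nu(x)\approx\frac{\psi^*(1/|x|)}{|x|^d}\quad\text{and}\quad
p_t(x)\approx p_t(0)\wedge[t\nu(x)],\qquad t>0,\ x\in\Rdz.
\]
\end{corollary}
\begin{proof}
The upper bound for $\nu$ follows from \eqref{up} and Lemma~\ref{comp} with
$\mu=\nu$, and the lower bound from Theorem~\ref{converse}. It remains to
apply Theorem~\ref{main} at $x$ and at $0$.
\end{proof}

\end{document}
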